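\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{nada}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Dec}{\mathrm{Dec}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Fdga}[1]{\mathbf{F}\mathsf{DGA}(#1)}
\newcommand{\MHD}{\mathbf{MHD}}
\newcommand{\Sch}{\mathbf{Sch}(\mathbb{C})}
\newcommand{\Hdg}{\mathbb{H}dg}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}

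\title{An elementary proof of the $\text{E}_1$-formality of complex algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a morphism of nilpotent complex algebraic varieties. Cirici and Guill\'en proved that the map induced by $f$ on the first term of the weight spectral sequence determines its filtered rational homotopy type. We give a short proof, which does not use nilpotence, by writing down a functorial weight-graded model for every mixed Hodge diagram. Over $\CC$ the model is Deligne's formula for the spaces $I^{p,q}$, with the intersection replaced by a space of paths. Over $\QQ$ it is the kernel of one explicit derivation. Both steps are verified with short exact sequences.
\end{abstract}
\maketitle

\section{Introduction}
Morgan \cite{Mo}, building on the Formality Theorem of \cite{DGMS}, proved that the term $E_1$ of the weight spectral sequence of a smooth complex variety is a model for its rational homotopy type. His tool, the \textit{mixed Hodge diagram} of differential graded algebras (dga's), was made available for singular varieties by Hain \cite{Ha} and Navarro \cite{Na}. Using Navarro's functorial diagrams, Cirici and Guill\'en showed that every morphism of nilpotent complex varieties is \textit{$E_1$-formal} over $\QQ$ (Theorem 4.6 of \cite{CG}). This note gives a direct proof of their theorem.

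\medskip
The proofs known to us first replace a mixed Hodge diagram by an algebra in the category of mixed Hodge structures. They then split this algebra over $\CC$ and descend the splitting by means of algebraic groups, following Sullivan \cite{Su}. In \cite{CG} the replacement is a minimal model, which requires a lifting theory for filtered dga's and homotopy commutative morphisms of diagrams. The descent uses Galois cohomology of unipotent groups and a passage to the limit. Cirici and Horel \cite{CH} later obtained a functorial and monoidal statement without nilpotence (see also the survey \cite{EH}). Their replacement comes from lifting Beilinson's equivalence \cite{Be} to symmetric monoidal $\infty$-categories. They descend with unipotent group schemes and return to strict algebras by Hinich's rectification theorem. Magalh\~aes \cite{Ma1,Ma2} has given a third construction of the replacement, by homotopy transfer and the bar and cobar functors.

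\medskip
We do not make this replacement, and we use no groups. All that is needed is a dga with an extra grading, mapping to the given dga and splitting its weight filtration up to quasi-isomorphism. We obtain it from two formulas.

The first gives a graded model $\pi:M=\bigoplus M_m\to A_\QQ\otimes\CC$. Deligne's space $I^{p,q}$ is the intersection of two subspaces of $W_{p+q}$, built from $F$ and from $\overline F$. These two subspaces span $W_{p+q}$. Hence, on cochains, the space of paths from one to the other has cohomology $I^{p,q}$ and nothing more. Paths can be multiplied, so the direct sum of these spaces is a dga.

The second formula descends $M$ to $\QQ$. Choose a $\QQ$-linear map $\lambda:\CC\to\QQ$ with $\lambda(1)=1$. The part of weight $m$ of the rational model is
$$S_m=\Big\{(x_j)\in\bigoplus_{j\leq m}M_j\ ;\ \sum_j\pi(x_j)\in A_\QQ,\quad \sum_j(m-j)\,\lambda\pi(x_j)=0\Big\}.$$
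The idea is that a grading is recorded by its Euler derivation, and that the Leibniz rule, being linear, survives the application of $\lambda$.

The outcome is a pair of $E_1$-quasi-isomorphisms $A_\QQ\leftarrow S(A)\to E_1(A_\QQ)$, strictly natural in the diagram $A$. Morphisms therefore need no separate treatment, and no connectivity or finite type hypothesis is used. On the other hand $S(A)$ is far from minimal, and we say nothing about mixed Hodge structures on homotopy groups.

\medskip
The statement without nilpotence is due to \cite{CH}; our contribution is the two constructions. They draw on the following earlier ideas. The spaces $I^{p,q}$ and the d\'ecalage are from \cite{DeHII}. Morgan already combined a diagram with its conjugate to build his bigraded minimal models (\S6 of \cite{Mo}). Imposing filtration conditions up to homotopy is the method of absolute Hodge cohomology \cite{Be}, and the use of polynomial forms to make homotopy limits commutative comes from the Thom--Whitney simple of \cite{Na}. Our derivation is a derivative with respect to the parameter of a Rees algebra. Such derivatives underlie Kaledin's obstruction class to formality \cite{Ka}, which also leads to descent theorems (see \cite{Em}).

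\medskip
Section 2 introduces graded models and proves their descent (Theorem \ref{descent}). Section 3 constructs the complex model of a mixed Hodge diagram (Theorem \ref{complexmodel}). Section 4 deduces the main result (Theorem \ref{main}); its only external input is Navarro's functor, which defines the objects in the statement. Section 5 applies the model to varieties with pure cohomology.

\section{Graded Models of Filtered Algebras}
We reduce $E_1$-formality to the existence of a graded model, and show that graded models descend along field extensions.

\subsection*{Filtered differential graded algebras}
Fix a field $\kk$ of characteristic $0$. A dga is unital, graded commutative and concentrated in degrees $\geq0$. The filtrations denoted $W$ or $D$ are increasing filtrations by subcomplexes. They are exhaustive and \textit{regular}: in each degree, $W_p=0$ for $p\ll0$. In a filtered dga we require $1\in W_0$ and $W_p\cdot W_q\subset W_{p+q}$.

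\begin{nada}\label{regular}
A \textit{filtered quasi-isomorphism} is a filtered map inducing quasi-isomorphisms on all graded pieces. A filtered complex with acyclic graded pieces is acyclic: a cocycle in $W_p$ is cohomologous to one in $W_{p-1}$, and so by regularity to $0$. Applying this to cones shows that filtered quasi-isomorphisms are quasi-isomorphisms.
\end{nada}

For a filtered complex $(K,W)$, the $m$-th row $E_1^{*,m}(K)$ of the spectral sequence is the complex given in degree $n$ by
$$E_1^{n-m,m}(K)=H^n(Gr^W_{m-n}K),\qquad d_1[x]=[dx].$$
If $A$ is a filtered dga, so is $E_1(A)$, with $W_pE_1(A)=\bigoplus_{i\leq p}E_1^{-i,*}(A)$. A morphism $f$ is an \textit{$E_1$-quasi-isomorphism} if $E_1(f)$ is a quasi-isomorphism. Inverting these in the category $\Fdga{\kk}$ of filtered dga's gives the category $\Ho_1(\Fdga{\kk})$.

Deligne's \textit{d\'ecalage} $D=\Dec W$ is the filtration
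$$D_mK^n=\{x\in W_{m-n}K^n\ ;\ dx\in W_{m-n-1}K^{n+1}\}.$$
It is regular and exhaustive, since $W_{m-n-1}K^n\subset D_mK^n\subset W_{m-n}K^n$. It commutes with extension of scalars and with passing to a subcomplex. On a filtered dga it is multiplicative, by the Leibniz rule.

\begin{lem}[cf. \cite{DeHII}, 1.3.4]\label{dec}
The map $x\mapsto[x]$ induces a natural quasi-isomorphism $Gr^D_mK\to E_1^{*,m}(K)$.
\end{lem}
\begin{proof}
The chain map $D_mK\to E_1^{*,m}(K)$ is onto. Its kernel is $L^n=W_{m-n-1}K^n+d(W_{m-n}K^{n-1})$, which contains $D_{m-1}K^n$. Let $x+dy\in L^n$, written according to this sum, be a cocycle modulo $D_{m-1}K$. Then $dx\in W_{m-n-2}K^{n+1}$, so $x\in D_{m-1}K^n$. Since $y\in L^{n-1}$, this shows that $L/D_{m-1}K$ is acyclic.
\end{proof}

\subsection*{Graded models and formality}

\begin{defi}\label{model}
A \textit{graded model} of a filtered dga $(A,D)$ is a morphism of dga's $\pi:M\to A$, with a decomposition $M=\bigoplus_{m\in\ZZ}M_m$ into subcomplexes, such that:
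\begin{enumerate}[(i)]
\item $1\in M_0$, $M_m\cdot M_l\subset M_{m+l}$, and in each degree $M_m=0$ for $m\ll0$;
\item $\pi(M_m)\subset D_mA$, and the induced map $M_m\to Gr^D_mA$ is a quasi-isomorphism for all $m$.
\end{enumerate}
The model is \textit{full} if $\pi(M_m)=D_mA$ for all $m$.
\end{defi}

Write $M_{\leq m}=\bigoplus_{j\leq m}M_j$. By \ref{regular}, the maps $M_{\leq m}\to D_mA$ and $M\to A$ are quasi-isomorphisms.

\begin{prop}\label{formal}
Let $(A,W)$ be a filtered dga and $\rho:S\to A$ a graded model of $(A,\Dec W)$. Put $W_pS^n=S^n_{\leq n+p}$. Then $E_1(S)=S$ as filtered dga's, and both maps
$$(A,W)\xleftarrow{\ \rho\ }(S,W)\xrightarrow{E_1(\rho)}(E_1(A),W)$$
are $E_1$-quasi-isomorphisms.
\end{prop}
\begin{proof}
By (i), $(S,W)$ is a filtered dga. Since $d(W_pS)\subset W_{p-1}S$, we have $E_1^{n-m,m}(S)=S_m^n$ and $d_1=d$. Hence $E_1(S)=S$. The same computation for $E_1(A)$, graded by its rows, gives $E_1(E_1(A))=E_1(A)$.

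The map $\rho$ preserves $W$ because $\rho(S^n_m)\subset D_mA^n\subset W_{m-n}A^n$. On $S_m$ the map $E_1(\rho)$ is the composite $S_m\to Gr_m^DA\to E_1^{*,m}(A)$, a quasi-isomorphism by (ii) and Lemma \ref{dec}. As $E_1(E_1(\rho))=E_1(\rho)$, both maps are $E_1$-quasi-isomorphisms.
\end{proof}

\subsection*{Descent of graded models}
Let $\kk\subset\KK$ be a field extension, and fix a $\kk$-linear map $\lambda:\KK\to\kk$ with $\lambda(1)=1$. For a filtered dga $A$ over $\kk$ we also write $\lambda$ for $1\otimes\lambda:A\otimes\KK\to A$. This is a filtered chain map, it is $A$-linear on both sides, and it is the identity on $A$.

\begin{teo}\label{descent}
Let $(A,D)$ be a filtered dga over $\kk$, and let $\pi:M\to A\otimes\KK$ be a full graded model over $\KK$. Then $(A,D)$ has a graded model $\rho:S\to A$ over $\kk$, functorial in $(A,M,\pi)$.
\end{teo}
\begin{proof}
Denote by $x_j\in M_j$ the components of $x\in M$. Define complexes and chain maps over $\kk$ by
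$$N_m=\{x\in M_{\leq m}\ ;\ \pi(x)\in A\},\qquad
\delta_m:N_m\lra D_{m-1}A,\quad \delta_m(x)=\sum_{j\leq m}(m-j)\,\lambda\pi(x_j),$$
and let $S_m=\Ker\delta_m$. If $x\in N_m$ and $y\in N_l$, then $xy\in N_{m+l}$. Since $\pi(x)$ and $\pi(y)$ lie in $A$,
$$\delta_{m+l}(xy)=\lambda\sum_{i,j}\big((m-i)+(l-j)\big)\pi(x_i)\pi(y_j)=\delta_m(x)\,\pi(y)+\pi(x)\,\delta_l(y).$$
Hence $S_m\cdot S_l\subset S_{m+l}$, and clearly $1\in S_0$. So the external direct sum $S=\bigoplus S_m$ is a dga satisfying (i), and the maps $\pi:S_m\to D_mA$ define a morphism of dga's $\rho:S\to A$. This construction is functorial. We check (ii) in three steps.

(a) \textit{The map $\pi:N_m/N_{m-1}\to Gr_m^DA$ is a quasi-isomorphism.} The map $M_{\leq m}\to D_mA\otimes\KK$ is a surjective quasi-isomorphism, so its kernel is acyclic. The map $N_m\to D_mA$ is surjective with the same kernel, hence is a quasi-isomorphism. The claim follows by the five lemma.

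(b) \textit{The restriction $\delta_m:N_{m-1}\to D_{m-1}A$ is a quasi-isomorphism.} For $j<m$ and $x\in N_j$ we have $\lambda\pi(x)=\pi(x)$, and so
$$\delta_m(x)=(m-j)\,\pi(x)+\delta_j(x),\qquad \delta_j(x)\in D_{j-1}A.$$
Thus $\delta_m$ sends $N_j$ to $D_jA$ and induces $(m-j)\pi$ on $N_j/N_{j-1}$. Since $m-j$ is invertible in $\kk$, the claim follows from (a) and \ref{regular}.

(c) \textit{The map $\delta_m:N_m\to D_{m-1}A$ is onto.} Given $b\in D_{m-1}A$, fullness provides $x_{m-1}\in M_{m-1}$ and $x_m\in M_m$ with $\pi(x_{m-1})=b$ and $\pi(x_m)=-b$. Their sum lies in $N_m$ and is sent to $b$.

By (c) we have $N_m/S_m\cong D_{m-1}A$. So (b) says that the sum map $S_m\oplus N_{m-1}\to N_m$ is a quasi-isomorphism modulo $S_m$. It is then a quasi-isomorphism, and remains one modulo $N_{m-1}$. That is, $S_m\to N_m/N_{m-1}$ is a quasi-isomorphism. Together with (a) this gives (ii).
\end{proof}

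\section{Graded Models of Mixed Hodge Diagrams}
We construct a full graded model over $\CC$ for every mixed Hodge diagram, and then apply the results of Section 2.

\subsection*{Mixed Hodge diagrams}
Let $V$ be the complexification of a rational vector space, of any dimension. A finite decreasing filtration $F$ of $V$ is a \textit{Hodge structure of weight $m$} if there is a decomposition $V=\bigoplus_aV^{a,m-a}$ with $\overline{V^{a,b}}=V^{b,a}$ and $F^p=\bigoplus_{a\geq p}V^{a,m-a}$. In this case $V^{a,b}=F^a\cap\overline F{}^b$.

\begin{defi}[cf. \cite{DeHIII}, 8.1, and \cite{CG}, 3.1]\label{mhd}
A \textit{mixed Hodge diagram} $A$ is given by a filtered dga $(A_\QQ,W)$ over $\QQ$, a bifiltered dga $(A_\CC,W,F)$ over $\CC$, and a zig-zag
$$A_\QQ\otimes\CC=A_0\lra A_1\longleftarrow\cdots\ A_s=A_\CC$$
of filtered dga's $(A_i,W)$ over $\CC$ whose arrows $\varphi_u$ are filtered quasi-isomorphisms. One requires:
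\begin{enumerate}
\item[(MH$_0$)] $F$ is decreasing and finite in each degree, and $H(A_\QQ)$ is of finite type.
\item[(MH$_1$)] The differential of each $Gr^W_lA_\CC$ is strict for $F$. Equivalently, all the maps $H(F^pGr^W_lA_\CC)\to H(Gr^W_lA_\CC)$ are injective.
\item[(MH$_2$)] $F$ induces a Hodge structure of weight $l+n$ on $H^n(Gr_l^WA_\CC)\cong H^n(Gr^W_lA_\QQ)\otimes\CC$.
\end{enumerate}
\end{defi}

The shape of the zig-zag is fixed. Adding an identity arrow if necessary, we assume $s\geq1$. A \textit{morphism} is a family of filtered morphisms of dga's $f_\QQ$ and $f_i$ commuting with the $\varphi_u$, where $f_0=f_\QQ\otimes\CC$ and $f_s$ also preserves $F$. It is a \textit{quasi-isomorphism} if all its components are. We write $\MHD$ for this category and $\Ho(\MHD)$ for its localization at the quasi-isomorphisms.

In the rest of this section $D=\Dec W$, and $Gr_m$ stands for $Gr_m^D$.

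\begin{lem}[cf. \cite{DeHIII}, 8.1.9]\label{pure}
Let $A$ be a mixed Hodge diagram and $m\in\ZZ$.
\begin{enumerate}[(1)]
\item The maps $Gr_m\varphi_u$ are quasi-isomorphisms. Hence they identify each $H(Gr_mA_i)$ with $V_m:=H(Gr_mA_\QQ)\otimes\CC$.
\item The maps $H(F^pGr_mA_\CC)\to V_m$ are injective, and in each degree their images form a Hodge structure of weight $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{dec} gives (1). Since $F^pGr_mA_\CC=Gr_m(F^pA_\CC)$, it also identifies the map in (2) with the map induced in cohomology by $E_1^{*,m}(F^pA_\CC)\to E_1^{*,m}(A_\CC)$. By (MH$_1$) the latter is the inclusion of $F^pE_1^{*,m}(A_\CC)$. By (MH$_2$) each term of the row $E_1^{*,m}(A_\CC)$ is a Hodge structure of weight $m$. The differential $d_1$ is rational and preserves $F$, so it preserves types. Thus the row is the direct sum of its subcomplexes of types $(a,m-a)$, and $F^p$ is the sum of those with $a\geq p$. Taking cohomology gives (2).
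\end{proof}

\begin{rmk}
In Definition 3.1 of \cite{CG} the $\varphi_u$ are said to be $E_1$-quasi-isomorphisms, although (MH$_2$) relies on their identifying the terms $E_1$. The distinction is harmless here. From now on we use only the conclusions of Lemma \ref{pure}, and (1) says exactly that the $\varphi_u$ are $E_1$-quasi-isomorphisms.
\end{rmk}

\subsection*{The complex model}
We first gather $F$ and $\overline F$ in a single algebra.

\begin{nada}\label{double}
For $1\leq i\leq s$ let $A_{-i}$ be the conjugate of $A_i$: the same differential graded ring with the same filtrations, on which $\CC$ acts through conjugation. Complex conjugation identifies $A_0=A_\QQ\otimes\CC$ with its own conjugate. So the zig-zag and its conjugate join into one zig-zag of dga's over $\CC$,
$$A_{-s}\ \cdots\lra A_{-1}\longleftarrow A_0\lra A_1\longleftarrow\cdots\ A_s,$$
whose arrows we still call $\varphi_u$. They identify every $H(Gr_mA_i)$ with $V_m$. The filtration $F$ of $A_s$ induces the Hodge filtration $F$ of $V_m$, while the filtration $F$ of $A_{-s}$ induces $\overline F$.

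Let $\Lambda(t,dt)$ be the dga of complex polynomial forms on the line. Let $P$ be the dga of all families $x=((a_i),(\omega_u))$, with $a_i\in A_i$ for $-s\leq i\leq s$ and, for each arrow $u:i\to i'$,
$$\omega_u\in A_{i'}\otimes\Lambda(t,dt),\qquad \omega_u(0)=\varphi_u(a_i),\qquad \omega_u(1)=a_{i'}.$$
Here $\omega(c)$ is obtained by setting $t=c$ and $dt=0$. Let $D_mP$ consist of the families with all $a_i\in D_mA_i$ and all $\omega_u\in D_mA_{i'}\otimes\Lambda(t,dt)$. Then $(P,D)$ is a filtered dga, with filtered morphisms $e_i:P\to A_i$ given by $e_i(x)=a_i$.
\end{nada}

\begin{lem}\label{paths} For all $m\in\ZZ$:
\begin{enumerate}[(1)]
\item The map $(e_i):D_mP\to\bigoplus_iD_mA_i$ is onto.
\item All the $e_i$ induce the same map $H(Gr_mP)\to V_m$, and it is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) take $\omega_u=(1-t)\varphi_u(a_i)+ta_{i'}$. The kernel of the map in (1) is $\bigoplus_uD_mA_{i'}\otimes J$, where $J\subset\Lambda(t,dt)$ is the ideal of forms with $\omega(0)=\omega(1)=0$. We obtain an exact sequence
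$$0\lra\bigoplus_{u:i\to i'}Gr_mA_{i'}\otimes J\lra Gr_mP\lra\bigoplus_iGr_mA_i\lra0.$$
The cohomology of $J$ has basis $[dt]$. By the formula for $\omega_u$, the connecting map $\bigoplus_iV_m\to\bigoplus_uV_m$ is, up to sign, $(v_i)\mapsto(v_{i'}-v_i)_u$. It is onto and its kernel is the diagonal. This proves (2).
\end{proof}

\begin{teo}\label{complexmodel}
For every mixed Hodge diagram $A$, the filtered dga $(A_\QQ\otimes\CC,D)$ has a full graded model, functorial in $A$.
\end{teo}
\begin{proof}
Let $p,q\in\ZZ$ and $m=p+q$. Put $r_m=m-p$, and $r_j=j-p+1$ for $j<m$. Define the complexes
\begin{align*}
G^{p,q}&=\sum_{j\leq m}\left(F^{r_j}A_{-s}\cap D_jA_{-s}\right),\\
M^{p,q}&=\{x\in D_mP\ ;\ e_s(x)\in F^pA_s,\ e_{-s}(x)\in G^{p,q}\}.
\end{align*}
We have $G^{p,q}\cdot G^{p',q'}\subset G^{p+p',q+q'}$. Indeed, the product of the summands of indices $j$ and $j'$ lies in $F^{j+j'-p-p'}\cap D_{j+j'}$. It lies in $F^{j+j'-p-p'+1}$ unless $j=p+q$ and $j'=p'+q'$. Hence $M^{p,q}\cdot M^{p',q'}\subset M^{p+p',q+q'}$, and $1\in M^{0,0}$. Form the external direct sums
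$$M_m=\bigoplus_{p+q=m}M^{p,q},\qquad M=\bigoplus_mM_m,$$
and let $\pi:M\to A_0$ be $e_0$ on each summand. This is a morphism of dga's, functorial in $A$. Since $D$ is regular on $P$, condition (i) of Definition \ref{model} holds. By Lemma \ref{paths}.(1), every element of $D_mA_0$ is $e_0(x)$ for some $x\in D_mP$ with $e_s(x)=0$ and $e_{-s}(x)=0$. Hence $\pi(M_m)=D_mA_0$.

To prove (ii), give $M^{p,q}\subset P$ the filtration induced by $D$. We claim that for $j\leq m$ the sequence
\begin{equation}\label{ses}
0\lra Gr_jM^{p,q}\lra Gr_jP\xrightarrow{(e_s,e_{-s})}\frac{Gr_jA_s}{F^pGr_jA_s}\oplus\frac{Gr_jA_{-s}}{F^{r_j}Gr_jA_{-s}}\lra0
\end{equation}
is exact. The first map is injective by definition, and the second is onto by Lemma \ref{paths}.(1). The sequence $(r_j)$ is non-decreasing, so $G^{p,q}\subset F^{r_j}+D_{j-1}$. Therefore $G^{p,q}\cap D_j\subset (F^{r_j}\cap D_j)+D_{j-1}$, and the composite is zero. Finally, suppose that $x\in D_jP$ is sent to zero. By Lemma \ref{paths}.(1) we can change $x$ by an element of $D_{j-1}P$ so that $e_s(x)\in F^p$ and $e_{-s}(x)\in F^{r_j}\cap D_j$. Then $x\in M^{p,q}$, which proves the claim.

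By Lemmas \ref{pure} and \ref{paths}.(2), the second map of \eqref{ses} induces in cohomology the pair of projections
$$V_j\lra V_j/F^p\oplus V_j/\overline F{}^{r_j},\qquad\text{where}\quad F^p=\bigoplus_{a\geq p}V_j^{a,j-a},\quad \overline F{}^{r_j}=\bigoplus_{a\leq j-r_j}V_j^{a,j-a}.$$
If $j<m$, then $j-r_j=p-1$ and this map is bijective. So $Gr_jM^{p,q}$ is acyclic for all $j<m$, and $D_{m-1}M^{p,q}$ is acyclic by \ref{regular}. If $j=m$, then $j-r_j=p$ and the map is onto with kernel $V_m^{p,q}$. It follows that $e_0$ induces
$$H(M^{p,q})\cong H(Gr_mM^{p,q})\cong V_m^{p,q}\subset V_m=H(Gr_mA_0).$$
Summing over $p+q=m$ gives (ii).
\end{proof}

\subsection*{Formality of mixed Hodge diagrams}
Fix once and for all a $\QQ$-linear map $\lambda:\CC\to\QQ$ with $\lambda(1)=1$.

\begin{teo}\label{formalMHD}
There are a functor $S:\MHD\to\Fdga{\QQ}$ and natural $E_1$-quasi-isomorphisms
$$(A_\QQ,W)\longleftarrow(S(A),W)\lra(E_1(A_\QQ),W).$$
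The three terms induce functors $\Ho(\MHD)\to\Ho_1(\Fdga{\QQ})$, and the two arrows induce isomorphisms between these functors.
\end{teo}
\begin{proof}
Theorems \ref{complexmodel} and \ref{descent} give a functorial graded model $\rho:S(A)\to A_\QQ$ of $(A_\QQ,\Dec W)$. Proposition \ref{formal} then gives the first assertion.

Let $f$ be a quasi-isomorphism in $\MHD$. Since $\rho$ is a quasi-isomorphism, so is $S(f)$. As $E_1(S(f))=S(f)$, it is an $E_1$-quasi-isomorphism. By the two out of three property, so are $f_\QQ$ and $E_1(f_\QQ)$. Hence the three functors pass to the localized categories. The two arrows remain natural, because every morphism of $\Ho(\MHD)$ is a composite of morphisms of $\MHD$ and inverses of quasi-isomorphisms.
\end{proof}

\section{Formality of Complex Algebraic Varieties}

\subsection*{The mixed Hodge diagram of a variety}
A \textit{complex algebraic variety} is a reduced separated scheme of finite type over $\CC$. Let $\Sch$ be their category. The multiplicative weight filtration is defined by the following theorem of Navarro.

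\begin{teo}[\cite{Na}, \S9]\label{navarro}
There is a contravariant functor $\Hdg:\Sch\to\Ho(\MHD)$ with these properties:
\begin{enumerate}[(1)]
\item Its rational component $A_\QQ(X)$ is naturally isomorphic, in the homotopy category of dga's, to Sullivan's algebra of rational forms on $X^{an}$.
\item The filtrations $\Dec W$ and $F$ induce Deligne's mixed Hodge structure on $H^*(X;\QQ)$.
\end{enumerate}
\end{teo}

For a morphism of varieties $f$ we write $f_\QQ$ for the rational component of $\Hdg(f)$. It is a morphism of $\Ho_1(\Fdga{\QQ})$.

\subsection*{Formality}
For nilpotent $X$ and $Y$, the next statement is Theorem 4.6 of \cite{CG}.

\begin{teo}\label{main}
Every morphism $f:Y\to X$ of complex algebraic varieties is $E_1$-formal over $\QQ$. More precisely, there is a commutative diagram in $\Ho_1(\Fdga{\QQ})$
$$
\xymatrix{
(A_\QQ(X),W)\ar[d]^{f_\QQ}&(S_X,W)\ar[d]^{S_f}\ar[l]_-\sim\ar[r]^-\sim&(E_1(A_\QQ(X)),W)\ar[d]^{E_1(f_\QQ)}\\
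(A_\QQ(Y),W)&(S_Y,W)\ar[l]_-\sim\ar[r]^-\sim&(E_1(A_\QQ(Y)),W)
}
$$
whose horizontal arrows are $E_1$-quasi-isomorphisms of filtered dga's. The rows do not depend on $f$, and they define an isomorphism of functors $A_\QQ\cong E_1\circ A_\QQ$ on $\Sch$.
\end{teo}
\begin{proof}
Put $S_X=S(\Hdg(X))$ and $S_f=S(\Hdg(f))$, and apply Theorem \ref{formalMHD}.
\end{proof}

\section{An Application: Pure Varieties}
Call $X$ \textit{pure} if $H^n(X;\QQ)$ is pure of weight $n$ for all $n$, as is the case for smooth projective varieties. Functorial formality over $\QQ$ for pure varieties was proved in \cite{CH}. Applying the truncation of \S2 of that paper to $S_X$ realizes it by two explicit arrows.

\begin{cor}
Let $X$ be pure, and write $S_X=\bigoplus S_m$. Let $T\subset S_X$ be the sum of the spaces $S_m^n$ with $n<m$ and of the cocycles of the spaces $S_m^m$. There are quasi-isomorphisms of dga's
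$$A_\QQ(X)\longleftarrow T\lra(H^*(X;\QQ),0),$$
which in the homotopy category of dga's are natural for morphisms of pure varieties.
\end{cor}
\begin{proof}
Since $S_{\leq m}\to D_mA_\QQ(X)$ is a quasi-isomorphism, the decomposition $H^n(X;\QQ)\cong\bigoplus_mH^n(S_m)$ splits Deligne's weight filtration. By purity, $H^n(S_m)=0$ for $n\neq m$. Hence the inclusion of the sub-dga $T$ in $S_X$ is a quasi-isomorphism, and composing it with $\rho$ gives the left arrow. The right arrow vanishes on $S^n_m$ for $n<m$ and sends a cocycle $x\in S_m^m$ to $[\rho(x)]$. It is a morphism of dga's, and induces the same map in cohomology as the left arrow. Both arrows are natural for mixed Hodge diagrams with $H^n(S_m)=0$ for $n\neq m$. Since $T$ is defined for all mixed Hodge diagrams, preserves quasi-isomorphisms, and has both arrows naturally defined on it, naturality passes to $\Ho(\MHD)$ as in Theorem \ref{formalMHD}.
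\end{proof}

\end{document}
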